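\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\CLSI}{CLSI}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
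\newcommand{\g}{\mathfrak g}

\begin{document}
\title{Dimension-free log-Sobolev inequalities for H\"ormander systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a subelliptic estimate for entropy whose constants depend only on the step and on operator norms of the structure tensors. It yields dimension-free log-Sobolev inequalities for H\"ormander systems of arbitrary step, for scalar and for operator-valued functions. On compact simple Lie groups the step can be eliminated as well. For an invariant sub-Laplacian dominated by the Laplacian of the Killing metric, the complete log-Sobolev constant is bounded below by a universal function of the spectral gap. We also find the exact order of this constant for a large class of graph H\"ormander systems on $SO_n$.
\end{abstract}
\maketitle

\section{Introduction}

The Bakry-\'Emery criterion is useful in high dimension because its constant does not depend on the dimension. Sub-Laplacians have no lower Ricci bound in the usual sense. Their functional inequalities are normally derived from volume and heat kernel estimates, in which the dimension enters at every stage. In this paper we give a method for H\"ormander systems that avoids these estimates.

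Let $M$ be a closed connected Riemannian manifold, $\mu$ a probability measure with smooth positive density, and $\Delta=\nabla^*\nabla$. A finite family $\X$ of smooth vector fields defines the sub-Laplacian $\Delta_\X=\sum_{X\in\X}X^*X$. For a positive function $f$ with values in a finite von Neumann algebra $(\N,\tau)$, put
\[
\Ent(f)=\int\tau(f\ln f)\,d\mu-\tau(Ef\ln Ef),\qquad Ef=\int f\,d\mu .
\]
The \emph{complete log-Sobolev constant} $\CLSI(\Delta_\X)$ is the largest $\alpha$ such that
\begin{equation}\label{def}
\alpha\Ent(f)\le\sum_{X\in\X}\int\tau(Xf\cdot X\ln f)\,d\mu
\end{equation}
for all $\N$ and $f$. The constant $\CLSI(\Delta)$ is defined in the same way with the full gradient. For $\N=\mathbb C$, \eqref{def} is Gross' inequality. The complete version is stable under tensorization with quantum systems. On a compact group it passes to the Lindbladians induced by all unitary representations \cite{GJL}.

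Li, Junge and LaRacuente \cite{LJL} proved the complete Bakry-\'Emery theorem
\begin{equation}\label{BE}
\Ric(\Delta)\ge\kappa>0\quad\Longrightarrow\quad\CLSI(\Delta)\ge2\kappa .
\end{equation}
For H\"ormander systems they pointed to two obstacles to dimension-free estimates: the constants of the ball-box theorem depend on the dimension and on the step.

Positivity of $\CLSI(\Delta_\X)$ was later proved for $SU_2$ by Gao and Gordina \cite{GG}, and in general by Gao, Junge, LaRacuente and Li \cite{GJLL}. The scalar case is due to \L ugiewicz and Zegarli\'nski \cite{LZ}. The bound in \cite{GJLL} is the inverse of the $L_\infty$-mixing time, so it requires a heat kernel estimate. It is not dimension-free even for the Laplacian on $SU_n$. Gao and Wang \cite{GW} recently gave a criterion for matrix semigroups in terms of completely bounded hyperboundedness.

For scalar functions, dimension-free horizontal inequalities are known on Heisenberg groups and on other spaces obtained by tensorization and projection \cite{GL,BGS}. They are also known for weakly interacting spin systems \cite{IP}. In step two, the generalized curvature condition of Baudoin and Garofalo \cite{BG} gives a dimension-free inequality which also contains the vertical gradient. Removing that term requires an additional integrability hypothesis \cite{BB}.

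Our first result needs no product structure, foliation or curvature, and allows any step. Roughly, $\X$ has \emph{type $(r,K)$} if the brackets of length at most $r$ dominate $K^{-1}$ times the metric, and certain tensors built from these brackets have operator norm at most $K$. See Definition \ref{type}.

\begin{theorem}[Dimension-free H\"ormander theorem]\label{A}
If $\X$ has type $(r,K)$, then
\[
\CLSI(\Delta_\X)\ \ge\ \bigl(600\cdot4^rK^3\bigr)^{-2^{r-1}}\min\{1,\CLSI(\Delta)\}.
\]
\end{theorem}

Every H\"ormander system on $M$ has some finite type, and $\CLSI(\Delta)>0$ by \cite{BGJ}. So Theorem \ref{A} contains the positivity theorem for sub-Laplacians in \cite{GJLL}.

Our main result removes the second obstacle, the step, on compact simple Lie groups. Equip the Lie algebra $\g$ with the negative of the Killing form. We call $\X\subset\g$ \emph{normalized} if
\[
\sum_{X\in\X}\langle X,v\rangle^2\le|v|^2\qquad(v\in\g).
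\]
This means that $\Delta_\X\le\Delta$. Every system is normalized after rescaling.

\begin{theorem}\label{B}
There are absolute constants $c,C>0$ with the following property. Let $G$ be a compact connected Lie group with simple Lie algebra, let $\X\subset\g$ be a normalized H\"ormander system, and let $\lambda$ be the spectral gap of $\Delta_\X$. Then
\[
\max\Bigl\{e^{-C\lambda^{-4}},\ \frac{c\,\lambda^{48}}{\ln\dim G}\Bigr\}\ \le\ \CLSI(\Delta_\X)\ \le\ 2\lambda .
\]
\end{theorem}

The upper bound is the usual linearization. Gross' constant is trapped between the two sides, so the transference principle of \cite{GJL} gives the following.

\begin{cor}
For any family of normalized H\"ormander systems on compact simple Lie groups, the following are equivalent: a uniform Poincar\'e inequality, a uniform scalar log-Sobolev inequality, and a uniform complete log-Sobolev inequality. In that case the Lindbladians transferred to all finite dimensional unitary representations satisfy $\CLSI$ with one common constant.
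\end{cor}

To our knowledge, both theorems are new for scalar functions. The lower bound in Theorem \ref{B} cannot be linear in $\lambda$, as the graph H\"ormander systems of \cite{LJL} show. For a graph on $\{1,\dots,n\}$ with edge set $\mathcal E$, let $X_{ab}=|a\rangle\langle b|-|b\rangle\langle a|$ and $\Delta_{\mathcal E}=-\sum_{e\in\mathcal E}X_e^2$ on $SO_n$.

\begin{theorem}\label{C}
Let $n\ge3$, and suppose that the graph has maximal degree $d$. Suppose that any two distinct non-adjacent vertices have at least $m$ common neighbors, where $1\le m\le d$. Then
\[
\frac m{16}\sqrt{\frac nd}\ \le\ \CLSI(\Delta_{\mathcal E})\ \le\ C\,\frac{d^{3/2}}{\sqrt n}.
\]
In particular, $\CLSI(\Delta_{\mathcal E})\asymp d^{3/2}/\sqrt n$ whenever $m\asymp d^2/n$.
\end{theorem}

In the normalization of Theorem \ref{B}, these examples have $\CLSI\asymp\lambda^{3/2}$. We have not optimized the exponents $4$ and $48$, and we do not know whether the polynomial bound holds without the logarithm. We also leave open whether the scalar log-Sobolev inequality implies the complete one for arbitrary classical semigroups.

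The proofs follow the entropy along the \emph{elliptic} heat flow instead of the flow of $\Delta_\X$. Along this flow the Fisher information in a given direction dissipates a Hessian term. An integration by parts shows that this term controls the Fisher information in the directions of the next brackets. Directional Fisher informations along a commuting heat flow were used by Carlen, Lieb and Loss \cite{CLL}. The halving of the exponent at each bracket is modeled on Kohn's proof of hypoellipticity \cite{Ko}. Section \ref{small} borrows the time-weighted functionals of H\'erau and Villani \cite{He,Vi}.

Section 2 contains the two basic lemmas, and Section 3 proves Theorem \ref{A}. Section 4 derives a quantitative bracket condition from the spectral gap and proves Theorem \ref{B}. Section 5 treats graphs. Throughout, $c$ and $C$ denote positive absolute constants.

\section{Notation and background}

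\subsection{Fisher information}
We work with norm-smooth functions $f:M\to\N$ whose values are positive and invertible. As usual, general densities are reached by approximation \cite{GJL,BGJ}. For positive invertible $a\in\N$, define positive operators on $L_2(\N,\tau)$ by
\[
J_ax=\int_0^1a^pxa^{1-p}\,dp,\qquad T_p(a)x=p\,ax+(1-p)\,xa .
\]
Functional calculus gives $J_a^{-1}=\int_0^1T_p(a)^{-1}dp$. For a vector field $Y$ we write
\[
\xi_Y=Y\ln f=J_f^{-1}(Yf).
\]
For self-adjoint functions put $(u,v)=\int\tau(uv)\,d\mu$ and $\|v\|_f^2=(v,J_fv)$. Then
\[
|(Yf,v)|\le\|\xi_Y\|_f\,\|v\|_f .
\]
Gradients are measured by summing over a pointwise orthonormal frame. For a finite family $\Y$ of vector fields, set
\[
I=\|\nabla\ln f\|_f^2,\qquad I_\Y=\sum_{Y\in\Y}\|\xi_Y\|_f^2,\qquad B_\Y=\sum_{Y\in\Y}\|\nabla\xi_Y\|_f^2 .
\]
The right side of \eqref{def} is $I_\X$.

We call $\Y$ \emph{$K$-bounded} if $\sum_Y\langle Y,v\rangle^2\le K|v|^2$ for all tangent vectors $v$. A scalar matrix acts on tuples of Hilbert space vectors with its usual operator norm. We use this fact at each point of $M$ without further comment. For example, $I_\Y\le KI$ if $\Y$ is $K$-bounded.

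Let $f_s=e^{-s\Delta}f$. Since $\frac d{ds}\Ent(f_s)=-I(f_s)$, we have
\begin{equation}\label{loss}
E(s):=\int_0^sI(f_t)\,dt=\Ent(f)-\Ent(f_s)\ \ge\ \bigl(1-e^{-s\CLSI(\Delta)}\bigr)\Ent(f).
\end{equation}
It therefore suffices to bound $E(s)$ by $I_\X(f)$ at a single time $s$.

\subsection{A Bochner inequality}
Joint convexity of the Fisher information is the key input of \cite{LJL}. We need a lower bound on its second derivative. The representation by the operators $T_p$ is that of Lesniewski and Ruskai \cite{LR}.

\begin{lemma}\label{bochner}
Let $L=\delta^*\delta$, where $\delta=\nabla$ or $\delta=(Z)_{Z\in\Z}$ for a finite family $\Z$. If $\partial_tf=-Lf$, then for every vector field $Y$,
\[
\frac d{dt}\|\xi_Y\|_f^2\le-2\|\delta\xi_Y\|_f^2+2(\xi_Y,[L,Y]f).
\]
\end{lemma}

\begin{proof}
For self-adjoint $b$, let $q(a,b)=\langle b,J_a^{-1}b\rangle$, $z_p=T_p(a)^{-1}b$ and $\xi=\int_0^1z_p\,dp=J_a^{-1}b$. Along an affine path $(a,b)$ we have $T_p(a)z_p'=b'-T_p(a')z_p$. Hence
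\[
\langle b,z_p\rangle'=2\operatorname{Re}\langle b',z_p\rangle-\langle z_p,T_p(a')z_p\rangle,\qquad
\langle b,z_p\rangle''=2\langle z_p',T_p(a)z_p'\rangle .
\]
With $\eta=J_a\xi'$, the Cauchy-Schwarz inequality gives
\[
\langle\xi',J_a\xi'\rangle=\int_0^1\langle z_p',\eta\rangle\,dp
\le\Bigl(\int_0^1\langle z_p',T_p(a)z_p'\rangle\,dp\Bigr)^{1/2}\langle\eta,J_a^{-1}\eta\rangle^{1/2}.
\]
The last factor equals $\langle\xi',J_a\xi'\rangle^{1/2}$. Thus $q''\ge2\langle\xi',J_a\xi'\rangle$.

Now put $w=(f,Yf)$. Then $\|\xi_Y\|_f^2=\int q(w)\,d\mu$ and $\partial_tw=-Lw+(0,[L,Y]f)$. The second summand contributes $2(\xi_Y,[L,Y]f)$ to the derivative. After an integration by parts, the first contributes
\[
-\int D^2q(w)[\delta w,\delta w]\,d\mu\le-2\|\delta\xi_Y\|_f^2 .\qedhere
\]
\end{proof}

\subsection{Fisher information of brackets}
For families $\Z$ and $\Y$, let $[\Z,\Y]=([Z,Y])_{Z\in\Z,Y\in\Y}$, with repetitions. Define
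\[
R_\Z Y=\sum_{Z\in\Z}\bigl(Z^*[Z,Y]-[Z,Y]^*Z\bigr).
\]
This is a vector field, since $Z^*=-Z-\dv Z$ with the divergence taken relative to $\mu$. For divergence-free fields, $R_\Z Y=-\sum_Z[Z,[Z,Y]]$.

\begin{lemma}\label{bracket}
Let $\Theta(\Z,\Y)=\sum_{Z,Y}([Z,Y]f,Z\xi_Y)$. Then $I_{[\Z,\Y]}=\Theta(\Z,\Y)+\Theta(\Y,\Z)$, and
\begin{equation}\label{exchange}
\Theta(\Z,\Y)=\sum_Z\Bigl(Zf,\sum_Y[Z,Y]\xi_Y\Bigr)+\sum_Y\bigl((R_\Z Y)f,\xi_Y\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\xi_{[Z,Y]}=Z\xi_Y-Y\xi_Z$. For the second, apply
\[
(Vf,Zv)-(Zf,Vv)=((Z^*V-V^*Z)f,v)
\]
with $V=[Z,Y]$ and $v=\xi_Y$, and sum.
\end{proof}

\section{A subelliptic estimate for entropy}

Let $\X_1=\X$ and $\X_{k+1}=[\X,\X_k]$. We abbreviate $I_k=I_{\X_k}$ and $B_k=B_{\X_k}$. Let $S_Y$ be the Lie derivative of the metric along $Y$, viewed as a symmetric endomorphism.

\begin{definition}\label{type}
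Let $r\ge1$ and $K\ge1$. The system $\X$ has \emph{type $(r,K)$} if the following hold at every point and for every tangent vector $v$.
\begin{enumerate}
\item[(H1)] $\sum_{k\le r}\sum_{Y\in\X_k}\langle Y,v\rangle^2\ge K^{-1}|v|^2$.
\item[(H2)] For $k\le r$, the families $\X_k$ and $(\nabla\dv Y)_{Y\in\X_k}$ are $K$-bounded, and $\sum_{Y\in\X_k}|S_Yv|^2\le K|v|^2$.
\item[(H3)] Let $k<r$ and let $(\Z,\Y)$ be $(\X_1,\X_k)$ or $(\X_k,\X_1)$. Then $(R_\Z Y)_{Y\in\Y}$ is $K$-bounded, and for all real numbers $c_Z$,
\[
\sum_{Y\in\Y}\Bigl|\sum_{Z\in\Z}c_Z[Z,Y]\Bigr|^2\le K\sum_{Z\in\Z}c_Z^2 .
\]
\end{enumerate}
\end{definition}

The last inequality is analogous to the Hilbert-Schmidt bound on the brackets in \cite{BG}. No bound is imposed on the number of fields, or on traces such as $\sum_X|X|^2$.

\begin{prop}\label{kohn}
Let $\X$ have type $(r,K)$, and put $s_0=(600\cdot4^rK^3)^{-2^{r-1}}$. Then $E(s_0)\le\frac13I_\X(f)$.
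\end{prop}

\begin{proof}
All quantities are evaluated along $f_s$. We have
\[
Y\langle\nabla v,\nabla u\rangle=\langle\nabla Yv,\nabla u\rangle+\langle\nabla v,\nabla Yu\rangle-\langle\nabla v,S_Y\nabla u\rangle .
\]
Integration by parts therefore gives
\[
(v,[\Delta,Y]u)=(\nabla v,S_Y\nabla u)+(v,(\nabla\dv Y)u).
\]
By Lemma \ref{bochner} and (H2),
\begin{equation}\label{evol}
I_k'\le-2B_k+2\sqrt{KIB_k}+2\sqrt{KII_k}\le-B_k+3KI .
\end{equation}
The adjoint of the inequality in (H3), applied to $(\nabla\xi_Y)_Y$, reads
\begin{equation}\label{adjoint}
\sum_Z\Bigl\|\sum_Y[Z,Y]\xi_Y\Bigr\|_f^2\le KB_\Y .
\end{equation}
So Lemma \ref{bracket} yields, for $k<r$,
\begin{equation}\label{step}
I_{k+1}\le\sqrt K\Bigl(\sqrt{I_1B_k}+\sqrt{I_kB_1}+\sqrt{II_k}+\sqrt{II_1}\Bigr).
\end{equation}

Put $F=I_\X(f)$ and $A=F+3KE(s_0)$. By \eqref{evol}, we have $I_1\le A$ on $[0,s_0]$ and $\int_0^{s_0}B_1\le A$. We claim that for $k\le r$ and $s\le s_0$,
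\begin{equation}\label{claim}
\int_0^sI_k\le C_kA\,s^{\varepsilon_k},\qquad C_k=64K\,4^k,\quad\varepsilon_k=2^{1-k}.
\end{equation}
This is clear for $k=1$. Assume it for some $k<r$, and let $t\le s_0/2$. There is $t'\in(0,t]$ with $I_k(t')\le C_kAt^{\varepsilon_k-1}$. Integrating \eqref{evol} from $t'$ to $2t$ gives $\int_t^{2t}B_k\le2C_kAt^{\varepsilon_k-1}$. Hence
\[
\int_t^{2t}\sqrt{I_1B_k}\le A\sqrt{2C_k}\;t^{\varepsilon_k/2}.
\]
Summing over $t=2^{-j}s$ with $j\ge1$, we obtain
\[
\int_0^s\sqrt{I_1B_k}\le\frac5{\varepsilon_k}A\sqrt{C_k}\;s^{\varepsilon_k/2}.
\]
By Cauchy-Schwarz, each of the other three terms in the parentheses of \eqref{step} has integral at most $A\sqrt{C_k}\,s^{\varepsilon_k/2}$. Since $8\sqrt{KC_k}/\varepsilon_k=32K4^k\le C_{k+1}$, this proves \eqref{claim}.

Finally, (H1) and the choice of $s_0$ give
\[
E(s_0)\le K\sum_{k\le r}\int_0^{s_0}I_k\le100K^24^rA\,s_0^{\varepsilon_r}=\frac A{6K}=\frac F{6K}+\frac{E(s_0)}2 .
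\]
As $E(s_0)$ is finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Proposition \ref{kohn} with \eqref{loss} and the inequality $1-e^{-\alpha s_0}\ge\frac12s_0\min\{1,\alpha\}$.
\end{proof}

\section{Compact Lie groups}

\subsection{Normalized systems}
Let $G$ be compact, connected and semisimple, with Haar measure and the metric $|X|^2=\tr(\ad_X^*\ad_X)$. We identify $\g$ with the right invariant vector fields. The resulting sign in the bracket plays no role below. These fields are divergence-free Killing fields, and they commute with $\Delta$. For an orthonormal basis $(e_p)$ of $\g$ we have $\sum_p\ad_{e_p}^*\ad_{e_p}=1$. Moreover $\Ric=\frac14$, so $\CLSI(\Delta)\ge\frac12$ by \eqref{BE}.

For $\Y\subset\g$, the objects $\Delta_\Y$, $I_\Y$ and $B_\Y$ depend only on the operator $V=\sum_YY\otimes Y$ on $\g$. They are linear and monotone in $V$. We denote them by $\Delta_V$, $I_V$ and $B_V$, and extend the notation linearly to symmetric $V$. We write $B$ for $B_V$ when $V$ is the identity. By Lemma \ref{bochner}, along $f_s$ we have
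\begin{equation}\label{mono}
I_V'\le-2B_V\qquad(V\ge0).
\end{equation}

Fix a normalized system $\X=(X_i)$, and put
\[
W=\sum_iX_i\otimes X_i,\qquad\Phi(V)=\sum_i\ad_{X_i}V\ad_{X_i}^*,\qquad D=\Phi(1),\qquad W_k=\Phi^{k-1}(W).
\]
Then $W\le1$ and $D\le1$. The operator $W_k\le1$ is the one associated with $\X_k$.

\begin{lemma}\label{auto}
If $W_1+\dots+W_r\ge\kappa$ with $0<\kappa\le1$, then $\X$ has type $(r,\kappa^{-1})$.
\end{lemma}

\begin{proof}
Only (H3) needs a proof. Let $\Z,\Y\subset\g$ be any $1$-bounded families. The operator $R_\Z=\sum_Z\ad_Z^*\ad_Z$ is a positive contraction, so $(R_\Z Y)_Y$ is $1$-bounded. For $v=\sum c_ZZ$ we have
\[
\sum_Y|[v,Y]|^2\le\tr(\ad_v^*\ad_v)=|v|^2\le\sum c_Z^2 .\qedhere
\]
\end{proof}

\subsection{From the spectral gap to brackets}
For the rest of this section $\g$ is simple, and $\lambda>0$ is the spectral gap of $\Delta_\X$. In every finite dimensional unitary representation $\pi$ of $G$,
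\begin{equation}\label{gap}
\sum_i\|d\pi(X_i)v\|^2\ge\lambda\|v\|^2
\end{equation}
whenever $v$ is orthogonal to the invariant vectors. In particular $\lambda\le D\le1$. Let $\tau_\g$ be the normalized trace on $\operatorname{End}(\g)$. We have $\tau_\g(W)=\tau_\g(D)\ge\lambda$, and the invariant elements of $\operatorname{End}(\g)$ are the scalars. Put
\[
\varepsilon=10^{-12}\lambda^6 .
\]
The first lemma shows that short brackets reach most directions.

\begin{lemma}\label{most}
For every $r\ge1$ there is an orthogonal projection $Q$ on $\g$ with $\tau_\g(Q)\le\varepsilon$ and
\[
W_1+\dots+W_r+2^{2-r}\ \ge\ e^{-C\lambda^{-4}}Q^\perp .
\]
\end{lemma}

\begin{proof}
Let $U=\sum_{j\ge0}2^{-j}\Phi^j(W+2^{-r})$. This operator is invertible and is dominated by the left side above. It also satisfies $W\le U\le3$ and $\Phi(U)\le2U$.

Let $(e_p)$ be an orthonormal eigenbasis of $U$ with eigenvalues $u_p$. The numbers $m_{pq}=\sum_i\langle e_p,[X_i,e_q]\rangle^2$ are symmetric in $p,q$, and $\sum_qm_{pq}u_q\le2u_p$. Using $\ln^2x\le x+x^{-1}$, we get
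\[
\sum_i\tau_\g\bigl(|[\ad_{X_i},\ln U]|^2\bigr)=\frac1{\dim\g}\sum_{p,q}m_{pq}\ln^2\frac{u_p}{u_q}\le4 .
\]
By \eqref{gap} for $\operatorname{End}(\g)$, the variance of $\ln U$ is at most $4/\lambda$.

Since $\tau_\g(U)\ge\lambda$ and $U\le3$, a fraction at least $\lambda/6$ of the eigenvalues are at least $\lambda/2$. Chebyshev's inequality gives $\tau_\g(\ln U)\ge\ln(\lambda/2)-5/\lambda$. By the same inequality, all but a fraction $\varepsilon$ of the eigenvalues satisfy
\[
\ln u_p\ge\tau_\g(\ln U)-2(\lambda\varepsilon)^{-1/2}\ge-C\lambda^{-4}.
\]
Let $Q$ be the projection onto the remaining eigenvectors.
\end{proof}

The second lemma shows that two more brackets reach every direction.

\begin{lemma}\label{spread}
If $Q$ is an orthogonal projection on $\g$ with $\tau_\g(Q)\le\varepsilon$, then for all $x\in\g$,
\[
\max\Bigl\{\sum_i|Q^\perp[X_i,x]|^2,\ \sum_{i,j}|Q^\perp[X_i,[X_j,x]]|^2\Bigr\}\ge10^{-5}\lambda^3|x|^2 .
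\]
\end{lemma}

\begin{proof}
If $\dim\g<10^{12}$, then $Q=0$ and the claim follows from $D\ge\lambda$. Otherwise $\g\subset\mathfrak{su}_N$ is special unitary, orthogonal or symplectic, in its irreducible defining representation. The squared Killing norm is $2N$, $N-2$ or $N+2$ times the squared Hilbert-Schmidt norm $\|\cdot\|_2^2$. The normalization therefore implies
\begin{equation}\label{frame}
\sum_i|\tr(X_iA)|^2\le\frac2N\|A\|_2^2,\qquad\sum_iX_i^*HX_i\le\frac2N\tr H
\end{equation}
for all $A\in\mathbb M_N$ and $H\ge0$. The second inequality follows from the first, applied to matrices $A$ of rank one.

Conjugation on $\mathbb M_N$ is a representation of the adjoint group, and hence of $G$. Thus
\begin{equation}\label{gapN}
\sum_i\|[X_i,A]\|_2^2\ge\lambda\bigl(\|A\|_2^2-N^{-1}|\tr A|^2\bigr).
\end{equation}
Let $a=\sum_iX_i^*X_i=\sum_iX_iX_i^*$. From \eqref{frame}, and from \eqref{gapN} applied to projections of rank one, we get $\lambda/4\le a\le2$.

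We may work with the norm $\|\cdot\|_2$ and assume $\|x\|_2=1$. Put $\theta=10^{-4}\lambda^2$ and $\delta=10^{-6}\lambda^3$. Let $P$ be the spectral projection of $x^*x$ for the eigenvalues exceeding $(\delta N)^{-1}$. Its rank is at most $\delta N$. Write $x_1=Px$, $x_0=P^\perp x$ and $\Pi A=P^\perp AP^\perp$.

Let $S$ be the complex span of the range of $Q$, so that $\dim S\le\varepsilon N^2$. Suppose that a family $(\Pi A_\nu)$ is $b$-bounded in the Hilbert space $\mathbb M_N$. Then
\begin{equation}\label{far}
\sum_\nu\dist(A_\nu,S)^2\ge\sum_\nu\dist(\Pi A_\nu,\Pi S)^2\ge\sum_\nu\|\Pi A_\nu\|_2^2-b\,\varepsilon N^2 .
\end{equation}

\emph{Case 1: $\|x_0\|_2^2\ge\theta$.} We have $\Pi[X_i,x]=\Pi[X_i,x_0]$. By \eqref{frame} and $\|x_0\|_\infty^2\le(\delta N)^{-1}$, this family is $8(\delta N^2)^{-1}$-bounded. The decomposition
\[
[X_i,x_0]=\Pi[X_i,x_0]+PX_ix_0-x_0X_iP
\]
is orthogonal. By \eqref{frame}, the squared norms of the last two terms sum over $i$ to at most $4\delta$. Also $|\tr x_0|^2=|\tr x_1|^2\le\delta N$. Now \eqref{gapN} and \eqref{far} give
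\[
\sum_i\dist([X_i,x],S)^2\ge\lambda(\theta-\delta)-4\delta-8\varepsilon/\delta\ge10^{-5}\lambda^3 .
\]

\emph{Case 2: $\|x_0\|_2^2<\theta$.} Put $H_{ij}=\Pi(X_ix_1X_j)$. Then
\[
\Pi[X_i,[X_j,x_1]]=-H_{ij}-H_{ji}.
\]
Applying the two inequalities in \eqref{frame} in turn shows that $(H_{ij})$ is $4N^{-2}$-bounded. Hence $(H_{ij}+H_{ji})$ is $16N^{-2}$-bounded. Again by \eqref{frame},
\[
\sum_{i,j}\|H_{ij}\|_2^2\ge\tr(x_1^*ax_1a)-8\delta\ge\frac{\lambda^2}{32}-8\delta .
\]
To bound the cross terms, diagonalize $x_1=\sum_ps_pv_pv_p^*$ and put $w_{ip}=P^\perp X_iv_p$. For all $p,q$ we have $\sum_{i,j}|\langle w_{ip},w_{jq}\rangle|^2\le4/N$. Therefore
\[
\Bigl|\sum_{i,j}\langle H_{ij},H_{ji}\rangle\Bigr|
\le\sum_{p,q}|s_ps_q|\sum_{i,j}|\langle w_{ip},w_{jq}\rangle\langle w_{iq},w_{jp}\rangle|
\le\frac4N\Bigl(\sum_p|s_p|\Bigr)^2\le4\delta .
\]
By \eqref{far},
\[
\sum_{i,j}\dist([X_i,[X_j,x_1]],S)^2\ge\frac{\lambda^2}{16}-24\delta-16\varepsilon\ge\frac{\lambda^2}{25}.
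\]
On the other hand, $a\le2$ gives $\sum_{i,j}\|[X_i,[X_j,x_0]]\|_2^2\le64\theta$. By the triangle inequality, the corresponding sum of squared distances for $x$ is at least $(\lambda/5-8\sqrt\theta)^2\ge\lambda^2/100$.
\end{proof}

\begin{prop}\label{horm}
We have $W_1+\dots+W_r\ge\kappa$ for some $r\le C\lambda^{-4}$ and some $\kappa\in[e^{-C\lambda^{-4}},1]$.
\end{prop}

\begin{proof}
Apply the positive map $\Phi+\Phi^2$ to the inequality in Lemma \ref{most}. By Lemma \ref{spread},
\[
2(W_1+\dots+W_{r+2})+2^{3-r}\ge10^{-5}\lambda^3e^{-C\lambda^{-4}}.
\]
Take the least $r$ for which $2^{3-r}$ is at most half of the right side, and replace $r$ by $r+2$.
\end{proof}

Together with Lemma \ref{auto} and Theorem \ref{A}, this already bounds $\CLSI(\Delta_\X)$ from below in terms of $\lambda$ alone. The next two subsections give the rates stated in Theorem \ref{B}.

\subsection{An estimate at every scale}

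\begin{prop}\label{weak}
For $0<s\le1$ we have $s\,I(f_s)\le C\lambda^{-36}I_\X(f)$.
\end{prop}

\begin{proof}
Consider the Lindblad generator
\[
\LL V=\sum_i[\ad_{X_i},[\ad_{X_i},V]]=2\Phi(V)-DV-VD
\]
on $\operatorname{End}(\g)$, and put $V_t=e^{t\LL}W$. Then $0\le V_t\le1$. We first show that
\begin{equation}\label{mixed}
V_T\ge c\lambda^7\qquad\text{for some }T\le C\lambda^{-2}.
\end{equation}
By \eqref{gap}, $\tau_\g(|V_t-\tau_\g(W)|^2)\le e^{-2\lambda t}$. So for some $T_0\le C\lambda^{-2}$ we have $V_{T_0}\ge\frac\lambda2Q^\perp$, with $\tau_\g(Q)\le\varepsilon$. For a unit vector $x\in\g$, the Dyson series gives
\[
\langle x,e^{u\LL}(Q^\perp)x\rangle=\sum_{l\ge0}2^l\int\sum_{i_1,\dots,i_l}\bigl|Q^\perp e^{-v_lD}\ad_{X_{i_l}}\cdots e^{-v_1D}\ad_{X_{i_1}}e^{-v_0D}x\bigr|^2dv .
\]
The integral is over the simplex $v_0+\dots+v_l=u$, which has volume $u^l/l!$.

The map $y\mapsto([X_i,y])_i$ is a contraction, and $\|1-e^{-vD}\|\le v$. Deleting the exponentials therefore changes the square root of the inner sum by at most $u$. Choose $u$ with $4u^2=10^{-5}\lambda^3$. By Lemma \ref{spread}, the term with $l=1$ or the term with $l=2$ is at least $u^4$. This proves \eqref{mixed} with $T=T_0+u$.

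Next let $0\le V=\sum_{Y\in\Y}Y\otimes Y\le1$. We apply Lemma \ref{bracket} to $I_{\Phi(V)}=I_{[\X,\Y]}$. In formula \eqref{exchange} for $\Theta(\X,\Y)$, the last sum equals $\frac12I_{DV+VD}$. The first sum is at most $\sqrt{I_1B}$, because \eqref{adjoint} holds with $K=1$ by the proof of Lemma \ref{auto}. Directly from the definition, $\Theta(\Y,\X)\le\sqrt{IB_1}$. Hence
\[
I_{\LL V}\le2\sqrt{I_1B}+2\sqrt{IB_1}.
\]

Put $F=I_\X(f)$ and evaluate along $f_s$. By \eqref{mono}, $I_1\le F$. Since $V_T=W+\int_0^T\LL V_t\,dt$, we obtain
\[
c\lambda^7I\le F+2T\bigl(\sqrt{FB}+\sqrt{IB_1}\bigr),\qquad\text{and so}\qquad I\le C\lambda^{-18}\bigl(F+\sqrt{FB}+B_1\bigr).
\]
Also by \eqref{mono}, $I$ is non-increasing, $\int_s^{2s}B\le I(f_s)$ and $\int_0^\infty B_1\le F$. Integrating over $[s,2s]$ with $s\le\frac12$ gives
\[
s\,I(f_{2s})\le C\lambda^{-18}\Bigl(F+\sqrt{F\,sI(f_s)}\Bigr).
\]
The finite number $\sigma=\sup_{s\le1}sI(f_s)$ thus satisfies $\sigma\le C\lambda^{-18}(F+\sqrt{F\sigma})$. The assertion follows.
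\end{proof}

\subsection{Small times}\label{small}
By Proposition \ref{weak}, each dyadic time interval contributes at most $C\lambda^{-36}I_\X(f)$ to $E(1)$. Proposition \ref{kohn} disposes of all but exponentially many (in $r$) of these intervals. An anisotropic flow leaves only polynomially many, at the price of a factor $\ln\dim G$.

\begin{prop}\label{aniso}
Suppose that $W_1+\dots+W_r\ge\kappa$ with $0<\kappa\le1$. Then $E(s_1)\le12r\,I_\X(f)$ for some $s_1\in(0,1]$ with
\[
\ln(1/s_1)\le Cr^2\bigl(r\ln\dim G+\ln(1/\kappa)\bigr).
\]
\end{prop}

\begin{proof}
After diagonalizing $W$, we may assume that $\X$ has at most $\dim G$ elements. In this proof, $\Lambda$ stands for varying quantities bounded by $((\dim G)^r/\kappa)^C$. For $j,k\le r$, put
\[
B_{j,k}=\sum_{Z\in\X_j}\sum_{Y\in\X_k}\|Z\xi_Y\|_f^2 .
\]
Let $Z\in\X_j$ and $Y\in\X_k$. By the Jacobi identity, $[Z,Y]$ is a signed sum of $2^{j-1}$ members of $\X_{j+k}$. Likewise $R_{\X_j}Y$ is a signed sum of at most $\Lambda$ members of $\X_{2j+k}$. Lemma \ref{bracket} and Cauchy-Schwarz therefore give, for $k<r$,
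\begin{equation}\label{a1}
I_{k+1}\le\Lambda\Bigl(\sqrt{I_1B_{k+1,k}}+\sqrt{I_kB_{k+1,1}}+\sqrt{I_kI_{k+2}}+\sqrt{I_1I_{2k+1}}\Bigr).
\end{equation}
We also have $[Y,Z^2]=2Z[Y,Z]+[Z,[Z,Y]]$. Along the flow $\partial_tf=-\Delta_{\X_j}f$, Lemma \ref{bochner} and one integration by parts give
\begin{equation}\label{a2}
I_k'\le-B_{j,k}+\Lambda\Bigl(I_{j+k}+\sqrt{I_kI_{2j+k}}\Bigr).
\end{equation}

Let $\gamma=1/(6r)$, and define
\[
b_k=(k-1)-\gamma(k-1)^2,\qquad a_j=b_{j+1}+\gamma .
\]
The sequence $(b_k)$ increases for $k\le3r$, and $1\le a_j\le j$ for $j\le r$. Direct computation shows that
\begin{equation}\label{exps}
\begin{gathered}
2b_{k+1}-b_k-a_{k+1}=\gamma,\qquad2b_{k+1}-b_k-b_{k+2}=2\gamma,\qquad2b_{k+1}-b_{2k+1}\ge2\gamma,\\
a_j+b_k-b_{j+k}\ge\gamma,\qquad2a_j+b_k-b_{2j+k}\ge2\gamma .
\end{gathered}
\end{equation}
For $0\le t\le1$, let $h_t$ solve
\[
\partial_th_t=-\sum_{j\le r}t^{a_j-1}\Delta_{\X_j}h_t,\qquad h_0=f .
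\]
The solution is the convolution of $f$ with the law of a diffusion on $G$. Along $h_t$, consider
\[
\II=\sum_{k\le r}t^{b_k}I_k,\qquad\BB=\sum_{j,k\le r}t^{a_j+b_k}B_{j,k}.
\]
Then $\II(0)=F:=I_\X(f)$. We have $I_l\le\Lambda t^{-b_l}\II$ for all $l\le3r$. For $l>r$ this follows from $I_l\le I\le\kappa^{-1}\sum_{k\le r}I_k$.

We differentiate $\II$. The derivatives of the weights are estimated by \eqref{a1} and the first line of \eqref{exps}; recall that $b_1=0$. The derivatives of the $I_k$ are estimated by \eqref{a2} and the second line. This gives
\[
t\,\II'\le-\BB+\Lambda t^{\gamma/2}\bigl(\sqrt{\II\BB}+\II\bigr)\le\Lambda t^{\gamma/2}\II .
\]
By Gr\"onwall's lemma, $\II\le2F$ on an interval $[0,t_0]$ with
\[
\ln(1/t_0)\le Cr\bigl(r\ln\dim G+\ln(1/\kappa)\bigr).
\]
Since $a_j-b_j\ge\gamma$, it follows that
\[
\Ent(f)-\Ent(h_{t_0})=\int_0^{t_0}\sum_{j\le r}t^{a_j-1}I_j\,dt\le2F\int_0^1t^{\gamma-1}dt=12rF .
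\]

Finally, $\sum_jt^{a_j-1}W_j\ge\kappa t^{r-1}$, and $\Delta$ commutes with every $\Delta_V$. So $h_{t_0}$ is the convolution of $f_{s_1}$ with a probability measure, where $s_1=\kappa t_0^r/r$. By convexity, $\Ent(h_{t_0})\le\Ent(f_{s_1})$. Hence $E(s_1)\le12rF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{loss} and Proposition \ref{weak}, for every $s\in(0,1]$,
\[
\Ent(f)\le3E(1)\le3E(s)+C\lambda^{-36}\ln(1/s)\,I_\X(f).
\]
Let $r$ and $\kappa$ be given by Proposition \ref{horm}. First take $s=s_0$ from Proposition \ref{kohn}, with $K=\kappa^{-1}$ as in Lemma \ref{auto}. Then $\ln(1/s_0)\le e^{C\lambda^{-4}}$, which gives the first lower bound. Next take $s=s_1$ from Proposition \ref{aniso}. Then $\ln(1/s_1)\le C\lambda^{-12}\ln\dim G$, which gives the second.
\end{proof}

\section{Graph H\"ormander systems}

In this section $SO_n$ carries the metric for which the $X_{ab}$ with $a<b$ are orthonormal. The Killing metric is $2(n-2)$ times this metric, so $\CLSI(\Delta)\ge n-2$ by \eqref{BE}. Let $\X=(X_e)_{e\in\mathcal E}$. For distinct $a,b,j$ we have $[X_{aj},X_{jb}]=\pm X_{ab}$, and fields of disjoint edges commute.

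\begin{proof}[Proof of Theorem \ref{C}]
\emph{Lower bound.} Each edge meets at most $2d$ others. For fixed $e'$, the nonzero brackets $[X_e,X_{e'}]$ are orthonormal. Hence \eqref{adjoint} holds for $\Z=\Y=\X$ with $K=2d$. Moreover, $R_\X X_e$ equals $X_e$ times the number of other edges meeting $e$.

Every non-edge occurs, up to sign, at least $2m$ times in $[\X,\X]$. Lemma \ref{bracket} therefore gives
\[
m(I-I_1)\le\tfrac12I_2=\Theta(\X,\X)\le\sqrt{2d\,I_1B_1}+2d\,I_1 .
\]
Put $F=I_\X(f)$. By \eqref{mono}, $I_1\le F$ and $\int_0^\infty B_1\le F/2$ along $f_s$. Integrating over $[0,1/n]$ yields
\[
m\,E(1/n)\le\Bigl(\sqrt{\frac dn}+\frac{2d+m}n\Bigr)F\le4\sqrt{\frac dn}\,F .
\]
By \eqref{loss}, $\Ent(f)\le(1-e^{-1/3})^{-1}E(1/n)\le4E(1/n)$. This proves the lower bound.

\emph{Upper bound.} Let $b=\sqrt{n/d}$. Let $\zeta\in\mathbb R^n$ have independent centered Gaussian coordinates with variances $v_a$, where $v_1=n$, $v_a=b$ for the neighbors of vertex $1$, and $v_a=1$ otherwise. Let $p$ be the density of $\omega=\zeta/|\zeta|$ relative to the uniform measure on the sphere. We test \eqref{def} on the scalar function $f(g)=p(ge_1)$.

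The Fisher information of $\zeta$ for the rotation $X_{aa'}$ is $(v_a-v_{a'})^2/(v_av_{a'})$. Passing from $\zeta$ to $\omega$ replaces the score by a conditional expectation. Hence
\[
I_\X(f)\le d\,\frac nb+d^2b=2d^{3/2}\sqrt n .
\]
We have $\mathbb P(\zeta_1^2\ge n)\ge0.3$ and $\mathbb E\sum_{a>1}\zeta_a^2\le2n$. By independence and Markov's inequality, $\mathbb P(\omega_1^2\ge\frac15)\ge0.15$. The same event has uniform measure at most $2e^{-n/10}$. Data processing gives $\Ent(f)\ge cn$ for all large $n$. The finitely many remaining graphs are absorbed in the constant.
\end{proof}

\begin{remark}
Let $E_{ab}$ denote averaging over the circle generated by $X_{ab}$. The spectral gap of Kac's walk on $SO_n$ \cite{Ma} gives
\[
cn\Var(\psi)\le\sum_{a<b}\|\psi-E_{ab}\psi\|_2^2 .
\]
The Poincar\'e inequality on the circle bounds each summand by $\|X_{ab}\psi\|_2^2$. The subelliptic Poincar\'e inequality on $SO_3$ bounds it by $C(\|X_{aj}\psi\|_2^2+\|X_{jb}\psi\|_2^2)$. Use the first bound for edges, and average the second over common neighbors $j$ for non-edges. This shows that the gap of $\Delta_{\mathcal E}$ is at least $cnm/d$. The defining representation shows that it is at most $d$.

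If $m\asymp d^2/n$, the normalized system thus has $\lambda\asymp d/n$ and $\CLSI\asymp\lambda^{3/2}$. This applies, with high probability, to the random graph $G(n,p)$ with $p\ge C\sqrt{\ln n/n}$. So the exponent $48$ in Theorem \ref{B} cannot be replaced by any number below $3/2$.
\end{remark}

\begin{example}
Fix a connected graph on $l\ge2$ vertices. Replace every vertex by $n/l$ vertices, and every edge by a complete bipartite graph. For the normalized system $(X_e/\sqrt{2(n-2)})_e$, the operator $W_k$ is diagonal in the basis $(X_{ab})$. Its entry at $ab$ is at least $(2n)^{1-k}$ times the number of simple paths of length $k$ from $a$ to $b$.

Two vertices at distance $k\le l$ are joined by at least $(n/l)^{k-1}$ such paths. Hence $W_1+\dots+W_l\ge(2l)^{-l}$. Lemma \ref{auto} and Theorem \ref{A} give $\CLSI(\Delta_{\mathcal E})\ge c(l)\,n$. This is the same order as for the full Laplacian, although the step is at least the diameter of the original graph.
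\end{example}

\end{document}
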